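# A short elementary proof of Hindes's integrality estimate for orbits over $\mathbb F_q(t)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hindes proved that, under two hypotheses on a rational map $\phi$ over $K=\mathbb F_q(t)$, the points $a_n/b_n$ of an infinite orbit satisfy $\limsup \deg a_n/\deg b_n\le 2$. We give a short proof that quotes no theorem of Diophantine approximation and has no case distinctions. If the estimate fails, then infinitely many pairs of consecutive orbit points satisfy a fixed pair of Riccati equations, and the chain rule gives a contradiction. A small addition to the argument allows $\infty$ to be postcritical.

## 1. Introduction

Let $K=\mathbb F_q(t)$ and write $y'=dy/dt$ for $y\in K$. For $f\in K(x)$, let $f_t$ and $f_x$ be the partial derivatives, so that
$$f(y)'=f_t(y)+f_x(y)\,y'.$$

Let $\phi=F/G\in K(x)$ be in lowest terms and of degree $d\ge2$. Hindes's linear system $(M_\phi\,|\,R_\phi)$ has seven equations in six unknowns $c_1,\dots,c_6$. They are obtained by comparing the coefficients of $x^{2d},x^{2d-1},\dots,x^{2d-6}$ in
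$$-c_1F^2-c_2FG-c_3G^2+(F_xG-FG_x)(c_4x^2+c_5x+c_6)=FG_t-F_tG. \tag{E}$$
These are the equations written out as $E_0(\phi),\dots,E_6(\phi)$ in [H16, §2].

**Theorem 1** (Hindes [H16, Theorem 1.1]). *Suppose that*

1. *the system $(M_\phi\,|\,R_\phi)$ has no solution, and*
2. *$\infty$ is not in the forward orbit of any critical point of $\phi$.*

*Let $\alpha\in K$ have infinite orbit, and write $\phi^n(\alpha)=a_n/b_n$ with $a_n,b_n\in\mathbb F_q[t]$ coprime. Then*
$$\limsup_{n\to\infty}\frac{\deg a_n}{\deg b_n}\le 2,$$
*and the orbit contains only finitely many polynomials. If $1/\phi(1/x)$ also satisfies (1) and (2), then in addition*
$$\liminf_{n\to\infty}\frac{\deg a_n}{\deg b_n}\ge\frac12 .$$

### Previous work

Over $\mathbb Q$, Silverman [S] used Roth's theorem to show that the analogous ratio tends to $1$. Roth's theorem is false in characteristic $p$ [M]. I know of two proofs of the bound $2$.

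* The proof in [H16] approximates an algebraic function $\beta\in\phi^{-m}(\infty)$ by orbit points. It quotes Osgood's approximation theorem [O], Mahler's Liouville inequality [M], three lemmas on the chordal metric, and properties of canonical heights. It then treats four cases according to the nature of $\beta$.
* Hindes [H22] later proved the bounds with (1) replaced by non-isotriviality of $\phi$. That proof uses Voloch's refinement [V] of Osgood's theorem, equidistribution of small points on the Berkovich line, and Baker's theorem on bad reduction.

Carney, Hindes and Tucker [CHT] proved finiteness of integral points in orbits for non-isotrivial maps and non-exceptional targets. Their proof also uses Berkovich dynamics, and their theorem does not bound the ratio of degrees.

### What is new

We prove Theorem 1 in full by working with the orbit points themselves and never approximating a preimage $\beta$. Every estimate takes place in $K$. This removes the completions, the chordal metric, the canonical heights, the derivatives of algebraic functions and the four cases. The only Diophantine statement needed is Lemma B. It is proved here from Bézout's identity, a dimension count and a standard height inequality, whose proof is also included. Sections 2 and 3 contain the whole proof.

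Several ideas are borrowed. Going back $m$ steps along the orbit is due to Silverman [S], and comparing Riccati equations at two consecutive levels is due to Hindes [H16]. The auxiliary differential polynomial in Lemma B comes from the method of Kolchin [K] and Osgood [O]. That this method yields a Riccati equation for very good approximations is also known; see [V] and [H22, §3].

Section 4 is not needed for Theorem 1. It weakens hypothesis (2), which both [H16, Theorem 1.1] and [H22] assume. We do not reprove the theorem of [H22] for all non-isotrivial maps.

## 2. Two lemmas

For $y=P/Q\in K$ in lowest terms, put
$$|y|=q^{\deg P-\deg Q},\qquad H(y)=\max(|P|,|Q|),$$
with $|0|=0$. Since $y'=(P'Q-PQ')/Q^2$, we have
$$|y'|\le|y|\le H(y)\qquad\text{for all }y\in K.$$
Only finitely many $y\in K$ have $H(y)$ below a given bound.

More generally, the height $H$ of a point of $\mathbb P^s(K)$ is $\max_i|P_i|$, where $P_0,\dots,P_s\in\mathbb F_q[t]$ are coordinates with no common factor. Arbitrary polynomial coordinates give an upper bound for the height.

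Constants implied by $\ll$ and $\gg$ never depend on $y$ or $n$. "Almost all" means all but finitely many.

The first lemma is the standard lower bound for the height of an image point.

**Lemma A.** *If $f_0,\dots,f_s\in K[x]$ have no common factor and their largest degree is $k$, then $H(f_0(y):\dots:f_s(y))\gg H(y)^k$ for $y\in K$.*

*Proof.* We may assume that the coefficients lie in $\mathbb F_q[t]$. The forms $\tilde f_i=Z^kf_i(X/Z)$ have no common zero in $\mathbb P^1(\overline K)$. Hence there are identities
$$\sum U_i\tilde f_i=cX^{k+\ell},\qquad \sum V_i\tilde f_i=cZ^{k+\ell},$$
where $0\ne c\in\mathbb F_q[t]$ and the $U_i,V_i$ are forms of some degree $\ell$ over $\mathbb F_q[t]$. Substitute $(X,Z)=(P,Q)$. The identities show that the greatest common divisor of the $\tilde f_i(P,Q)$ divides $c$, and that $\max_i|\tilde f_i(P,Q)|\gg H(y)^k$. ∎

**Lemma B.** *Let $g\in K[x]$ be nonzero and separable, and let $\kappa>\frac12\deg g+2$. Let $Y\subset K$ be an infinite set on which*
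$$|y|\ll1\qquad\text{and}\qquad |g(y)|\ll H(y)^{-\kappa}.$$
*Then there is $R\in K[x]$ of degree at most $2$ such that $y'=R(y)$ for almost all $y\in Y$.*

*Proof.* Call a function of $y\in Y$ *small* if its absolute value is $\ll H(y)^{-\kappa}$. Then $g(y)$ is small, and so is $g(y)'$, because differentiation does not increase absolute values. Also, $y'$ and every fixed polynomial in $y$ are bounded on $Y$.

*Step 1: $y'$ is close to a polynomial in $y$.* Since $g$ is separable, $Ug+Vg_x=1$ for some $U,V\in K[x]$. Put $T=-Vg_t$. Multiplying $g(y)'=g_t(y)+g_x(y)y'$ by $V(y)$ gives
$$y'-T(y)=V(y)\,g(y)'+U(y)\,g(y)\,y',$$
which is small.

*Step 2: $y'$ equals a rational function of $y$.* Let $r=\lfloor\frac12\deg g\rfloor$. The pairs $(A,B)$ of polynomials in $K[x]$ of degree at most $r$ form a space of dimension $2r+2>\deg g$. So some nonzero pair satisfies $AT\equiv B\pmod g$. Scale it to have coefficients in $\mathbb F_q[t]$. Then
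$$A(y)y'-B(y)=A(y)\bigl(y'-T(y)\bigr)+(AT-B)(y)$$
is small. For $y=P/Q$ in lowest terms, $Q^{r+2}\bigl(A(y)y'-B(y)\bigr)$ is therefore an element of $\mathbb F_q[t]$ of absolute value $\ll H(y)^{r+2-\kappa}$. The exponent is negative, and nonzero elements of $\mathbb F_q[t]$ have absolute value at least $1$. Hence
$$A(y)\,y'=B(y)\qquad\text{for almost all }y\in Y.$$

*Step 3: the rational function is a polynomial of degree at most $2$.* We have $A\neq0$, since otherwise $B\ne0$ would have infinitely many roots. After cancelling common factors, we may assume that $A$ and $B$ are coprime. For almost all $y\in Y$,
$$\bigl(A(y):y^2A(y):B(y)\bigr)=(1:y^2:y')=(Q^2:P^2:P'Q-PQ').$$
The point on the right has height at most $H(y)^2$. Since $H$ is unbounded on $Y$, Lemma A gives $\max(\deg A+2,\deg B)\le2$. So $A$ is constant, and we take $R=B/A$. ∎

## 3. Proof of Theorem 1

We use the hypotheses in the following forms.

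**(1′)** *There are no $R,S\in K[x]$ of degree at most $2$ with $\phi_t+\phi_xS=R\circ\phi$.*

Indeed, write $R=c_1x^2+c_2x+c_3$ and $S=c_4x^2+c_5x+c_6$. Multiplying such an identity by $G^2$ would give (E), contrary to (1).

**(2′)** *For every $m\ge1$, all poles of $\phi^m$ in $\mathbb P^1(\overline K)$ are simple.*

Indeed, if $\beta$ were a multiple pole, the chain rule would make one of $\beta,\phi(\beta),\dots,\phi^{m-1}(\beta)$ a critical point of $\phi$, contrary to (2).

The points $\alpha_n=\phi^n(\alpha)$ are distinct, so $\alpha_n\ne0,\infty$ for large $n$. Fix $\varepsilon>0$ and suppose that the set
$$N=\{n:\ \deg a_n\ge(2+\varepsilon)\deg b_n\}$$
is infinite. For large $n\in N$ we have $H(\alpha_n)=|a_n|$, and hence
$$|\alpha_n|\ge H(\alpha_n)^{\theta},\qquad\text{where }\ \theta=1-\frac1{2+\varepsilon}>\frac12 .$$

Fix $m$ so large that $\kappa:=\theta d^m>\frac12d^m+2$, and write $\phi^m=F_m/G_m$ in lowest terms. Let $y=\alpha_{n-m}$, where $n$ runs over the large elements of $N$. By Lemma A,
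$$\left|\frac{F_m(y)}{G_m(y)}\right|=|\alpha_n|\ge H(\phi^m(y))^\theta\gg H(y)^{\kappa}. \tag{$*$}$$

By (2′), $G_m$ is separable and $\deg F_m\le\deg G_m+1$. So when $|y|$ is large, the left side of $(*)$ is $\ll|y|$, while $H(y)^\kappa\ge|y|^\kappa$. As $\kappa>1$, this forces $|y|\ll1$. Then $|F_m(y)|\ll1$, and $(*)$ gives $|G_m(y)|\ll H(y)^{-\kappa}$.

Since $\deg G_m\le d^m$, Lemma B applies with $g=G_m$. The same argument works with $m+1$ in place of $m$. We obtain $R,S\in K[x]$ of degree at most $2$ such that
$$\alpha_{n-m}'=R(\alpha_{n-m})\qquad\text{and}\qquad \alpha_{n-m-1}'=S(\alpha_{n-m-1})$$
for almost all $n\in N$. Put $z=\alpha_{n-m-1}$ and differentiate $\alpha_{n-m}=\phi(z)$:
$$R(\phi(z))=\phi_t(z)+\phi_x(z)\,S(z).$$
This holds for infinitely many $z\in K$, so it is an identity in $K(x)$. That contradicts (1′).

Thus $N$ is finite for every $\varepsilon>0$, which proves the upper bound. Since $N$ contains every $n$ for which $\alpha_n$ is a nonzero polynomial, the orbit contains only finitely many polynomials.

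Finally, the points $1/\alpha_n=b_n/a_n$, for large $n$, form an infinite orbit of $1/\phi(1/x)$. If this map satisfies (1) and (2), the upper bound applied to it gives $\liminf\deg a_n/\deg b_n\ge\frac12$. ∎

## 4. A complement: postcritical targets

It is remarked in [H22, §1] that ramification appears to cancel the factor $\frac12$ gained over Liouville's inequality. This loss can be avoided, because a factor of $G_m$ of multiplicity $\nu$ has degree at most $d^m/\nu$.

**Theorem 2.** *Let $\phi\in K(x)$ be separable of degree $d\ge2$. Suppose that (1′) holds and that no iterate of $\phi$ is a polynomial. Then $\limsup\deg a_n/\deg b_n\le2$ for every $\alpha\in K$ with infinite orbit.*

*Proof.* Let $e_m$ be the largest order of a pole of $\phi^m$ in $\mathbb P^1(\overline K)$. As in [S], we first check that $e_m/d^m\to0$.

Since $\phi$ is separable, it has finitely many critical points, say $c$. Let $\phi^m(\beta)=\infty$, and suppose that $c+1$ consecutive terms of $\beta,\dots,\phi^{m-1}(\beta)$ are totally ramified. Then two of them coincide, so the orbit of $\beta$ enters a cycle of totally ramified points. This cycle contains $\infty$, so an iterate of $\phi$ is a polynomial, a contradiction. Since ramification indices multiply,
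$$e_m\le d^m(1-1/d)^{\lfloor m/(c+1)\rfloor}.$$

Now follow Section 3, assuming that $N$ is infinite. For all large $m$ we have
$$\kappa=\theta d^m>\tfrac12d^m+2e_m.$$
The left side of $(*)$ is $\ll|y|^{e_m}$ for large $|y|$. So, as before, $|y|\ll1$ and $|G_m(y)|\ll H(y)^{-\kappa}$. In particular, $G_m$ is not constant.

For coprime $g_1,g_2\in K[x]$, Bézout's identity and the boundedness of $y$ give
$$\max\bigl(|g_1(y)|,|g_2(y)|\bigr)\gg1. \tag{$**$}$$
Factor $G_m$ into irreducibles over $K$. After replacing $N$ by an infinite subset, we may assume that the same factor $g$, of multiplicity $\nu$, always has the smallest absolute value at $y$. By $(**)$, the other factors have absolute value $\gg1$. Since $\nu\deg g\le d^m$ and $\nu\le e_m$, we obtain
$$|g(y)|\ll H(y)^{-\kappa/\nu},\qquad \kappa/\nu>\tfrac12\deg g+2.$$

It remains to check that $g$ is separable. Scale $g$ to be irreducible in $\mathbb F_q[t,x]$, and suppose that $g_x=0$. Then $g_t\ne0$, since otherwise $g$ would be a $p$-th power, where $p=\operatorname{char}K$. As $g_t$ has smaller degree in $t$ than $g$, Gauss's lemma shows that $g$ and $g_t$ are coprime in $K[x]$. But $g(y)$ and $g_t(y)=g(y)'$ both tend to $0$, contradicting $(**)$.

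Lemma B now gives a Riccati equation satisfied by $\alpha_{n-m}$ for almost all $n\in N$. Repeat the argument for $m+1$, shrinking $N$ once more. The chain rule then contradicts (1′), exactly as in Section 3. ∎
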